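# The Capacity of Single-Server Individually-Private Information Retrieval and the Price of Joint Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user who holds $M$ of the $K$ files stored on a single server wants $D$ other files. Individual privacy requires that every file remain equally likely to be wanted, while joint privacy requires that the whole demand set be hidden. The capacity under individual privacy has been known only in special cases. We determine it for all $K$, $D$, and $M$: the minimum download over all schemes, linear or not, is exactly $\lceil DK/(D+M)\rceil$ files. The converse is a random-order argument, and the matching scheme is built by a Euclidean recursion. Adapting the rate-distortion approach of Lin *et al.* to weakly-private retrieval, we also determine the download-leakage tradeoff under mutual information and maximal leakage, exactly when $D$ divides $M$ and within one file otherwise. Finally, for large databases we show that joint privacy costs twice as much as individual privacy as $D$ and $M/D$ grow. This asymptotically closes a factor-two gap in the redundancy of codes with cooperative locality.

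## I. Introduction

The requests that a user sends to a database can be as sensitive as the data. Private information retrieval (PIR), proposed by Chor *et al.* [1], hides these requests from the servers. In information theory, a PIR scheme is judged by its rate, the ratio of wanted to downloaded symbols, and the best rate is called the capacity.

Sun and Jafar [2] found the capacity for replicated servers, and Banawan and Ulukus [3] studied the retrieval of several files. With one server, perfect privacy forces the user to download everything [1]. Lin *et al.* [4] avoid this cost by permitting some leakage, and they find the optimal tradeoff through rate-distortion theory. Kadhe *et al.* [5] avoid it through side information: a user who holds $M$ random files can privately retrieve one more by downloading $\lceil K/(M+1)\rceil$ files, which is optimal. Leakage and side information are combined in [6].

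When $D\ge2$ files are wanted, there are two notions of privacy. *Individual privacy*, introduced by Heidarzadeh *et al.* [7], protects each wanted index separately. Put $N=D+M$. The scheme of [7] downloads $\min\{K-M\lfloor K/N\rfloor,\ D\lceil K/N\rceil\}$ files and is optimal for $(D,M)=(2,1)$. The case $(2,2)$ was settled in [8]. The closest earlier result is that of Heidarzadeh and Sprintson [9]. They prove that *linear* schemes download at least $DK/N$ files, and they attain this bound when $N/\gcd(D,M)$ divides $K$. To our knowledge, both a general converse and an optimal scheme for arbitrary $K$ have remained open.

*Joint privacy* protects the demand as a set [10], [11]. For $D>M$ the minimum download is $K-M$ [10]. For $D\le M$, the schemes of [10], [11] apply maximum distance separable (MDS) codes to groups of files. They download a fraction of about $D/(D+\lfloor M/D\rfloor)$ of a large database. Although [11] presents this form as optimal among linear schemes, better schemes follow from the equivalence with cooperative local repair [12]. In that setting, Rawat *et al.* [13] give the lower bound $D/N$ on the fraction, and graph codes that attain about $2D/N$.

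In this paper, we settle the capacity under individual privacy for all parameters. As in [4], we keep of a query only what it allows the user to decode, and for the download-leakage tradeoff we follow [4] in treating download as distortion and leakage as rate. We show that a query of distortion $r$ leaves at most $\log(Nr/D)$ bits of uncertainty about a wanted index. This gives a converse at every level of leakage, and a new construction meets it at zero leakage. The same distortion measure, with a further combinatorial argument, shows that the factor two of the graph codes is asymptotically necessary under joint privacy.

Section II states the problem, and Section III relates it to rate-distortion theory. Section IV gives the results and Section V the schemes. The converses are proved in Sections VI and VII, and Section VIII concludes.

## II. Preliminaries and Problem Statement

### A. Notation

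We write $[K]=\{1,\dots,K\}$ and $X_T=(X_j)_{j\in T}$. Logarithms are to base 2. Entropy and mutual information (MI) are denoted by $H$ and $I$. Throughout, $D\ge1$, $M\ge0$, and $N\triangleq D+M\le K$.

### B. System Model

The server stores independent files $X=(X_1,\dots,X_K)$, each uniform on $\mathbb F^\beta$ for a finite field $\mathbb F$. The user wants $X_W$ and holds $X_S$. The pair $(W,S)$ is uniform over the pairs of disjoint subsets of $[K]$ with $|W|=D$ and $|S|=M$. It is independent of the files and unknown to the server.

**Definition 1.** A scheme consists of:

- a query $Q$ from a finite alphabet, computed from $(W,S)$ and independent private randomness;
- an answer $\varphi(Q,X)$ of $\beta L(Q)$ symbols of $\mathbb F$, where $\varphi$ is an arbitrary function.

The user must recover $X_W$ without error from the answer, $X_S$, $(W,S)$, and the private randomness.

We consider only queries of positive probability.

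### C. Metrics of Information Leakage

Let $J$ be a uniformly chosen element of $W$. A scheme is *individually private* if $\Pr[j\in W\mid Q=q]=D/K$ for all $j$ and $q$, that is, if $J$ is independent of $Q$. It is *jointly private* if $W$ is independent of $Q$.

We measure departures from individual privacy by the two metrics used in [4], MI and maximal leakage (MaxL):

$$\rho^{(\mathsf{MI})}=I(J;Q),\qquad \rho^{(\mathsf{MaxL})}=\log\sum_q\max_j P_{Q|J}(q|j).$$

### D. Download Cost and Capacity

The download cost of a scheme is $\Delta=\mathbb E[L(Q)]$, and its rate is $D/\Delta$. We write $\Delta_{\rm ind}$ and $\Delta_{\rm joint}$ for the infimum of $\Delta$ over all file sizes and all individually or jointly private schemes. The corresponding capacities are $D/\Delta_{\rm ind}$ and $D/\Delta_{\rm joint}$. The *download-leakage function* $\Delta^{(\cdot)}(\varrho)$ is the infimum subject to $\rho^{(\cdot)}\le\varrho$. Thus $\Delta^{(\cdot)}(0)=\Delta_{\rm ind}$ for both metrics.

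## III. Characterization of the Download Cost

### A. The Distortion of a Query

Fix a query $q$. A set $S'$ is a *helper set* for $T$ if $S'\cap T=\emptyset$ and $X_T$ is a function of $\varphi(q,X)$ and $X_{S'}$. A helper set for $T$ is also one for each subset of $T$. The files are independent of the user's indices and randomness. Hence, whenever a pair $(W,S)$ has positive probability given $q$, the set $S$ is a helper set for $W$.

**Definition 2.** A *chain* is a finite sequence of pairs $(T_t,S_t)$ in which $S_t$ is a helper set for $T_t$. Its *gain* is

$$\sum_t|T_t\setminus Y_t|,\qquad\text{where } Y_t=\bigcup_{u<t}(T_u\cup S_u).$$

The *distortion* $g(q)$ is the largest gain of a chain.

The distortion is an integer between $D$ and $K$. The next lemma is a form of the acyclic subgraph bound of index coding [14], which is also used in [5].

**Lemma 1.** Every query satisfies $L(q)\ge g(q)$.

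*Proof.* Let $A=\varphi(q,X)$ and take any chain. Reveal the files in the order $S_1,T_1,S_2,T_2,\dots$. The chain rule gives

$$H(A)\ge\sum_t I\bigl(A;X_{T_t\setminus Y_t}\mid X_{Y_t\cup S_t}\bigr)=\beta\log|\mathbb F|\sum_t|T_t\setminus Y_t|.$$

The equality holds because $X_{T_t\setminus Y_t}$ is independent of the conditioning files, but is determined by them together with $A$. Finally, $H(A)\le L(q)\beta\log|\mathbb F|$. ∎

### B. Connection to Rate-Distortion Theory

By Lemma 1, the MI leakage at cost $\Delta$ is at least the minimum of the rate $I(J;Q)$ under the distortion constraint $\mathbb E[g(Q)]\le\Delta$. For $D=1$ and $M=0$, the distortion is the number of decodable files, and this is the problem solved in [4]. There, a query of distortion $r$ leaves at most $r$ candidates for the wanted index.

For several demands, counting candidates is not enough. Take $(K,D,M)=(5,2,1)$ and the answer $(X_1,\ X_2+X_3,\ X_4+X_5)$. Every file belongs to a demand that can be served, yet individual privacy requires four downloads. We will therefore bound the posterior *entropy* of $J$ in terms of the distortion.

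## IV. Results

### A. The Capacity Under Individual Privacy

**Theorem 1.** For all $K$, $D$, and $M$,

$$\Delta_{\rm ind}=R\triangleq\left\lceil\frac{DK}{D+M}\right\rceil .$$

Hence the capacity is $D/R$. The converse holds for every file size, and a linear scheme attains it for every sufficiently large file size.

### B. The Download-Leakage Tradeoff

For integers $r\ge D$, put

$$k_r=\min\{K,\ Nr/D\},\qquad \varrho_r=\log(K/k_r).$$

Let $\Lambda^{(\cdot)}(\varrho)$ interpolate the points $(\varrho_r,r)$, $D\le r\le R$. The interpolation is linear in $\varrho$ for MI and linear in $2^\varrho$ for MaxL. Set $\Lambda^{(\cdot)}(\varrho)=D$ for $\varrho\ge\varrho_D$.

**Theorem 2.** For both metrics and all $\varrho\ge0$,

$$\Lambda^{(\cdot)}(\varrho)\le\Delta^{(\cdot)}(\varrho)\le\Lambda^{(\cdot)}(\varrho)+1 .$$

The lower bound is attained at $\varrho_r$ whenever $k_r$ is an integer. If $D$ divides $M$, it is attained for every $\varrho$.

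In particular, the tradeoff is exact for one wanted file and any amount of side information. The case $D=1$, $M=0$ is due to [4].

### C. The Price of Joint Privacy

**Theorem 3.** Fix $D$ and $M$, and let $s=\lfloor N/D\rfloor$. As $K\to\infty$,

$$\frac{2D}{N}\left(1-\frac2D-\frac2{\sqrt s}\right)-o(1)\le\frac{\Delta_{\rm joint}}K\le\frac2s+o(1).\tag{1}$$

If $s\ge(D-1)^2$, then also

$$\frac{\Delta_{\rm joint}}K\ge\frac1N\left(2D-1-\frac{(D-1)^2}{s}\right)-o(1).\tag{2}$$

For $D=2$, the upper bound improves to $3/(2s)+o(1)$.

Consider the ratio $\Delta_{\rm joint}/\Delta_{\rm ind}$ with $K\to\infty$ taken first. It tends to $2$ whenever both $D$ and $M/D$ tend to infinity. For fixed $D$ and $M\to\infty$, it is asymptotically between $2-1/D$ and $2$, and it tends to $3/2$ if $D=2$. The upper bound in (1) is the construction of [13].

**Remark 1.** A code $\mathcal C\subseteq\Sigma^K$ has *$(M,D)$-cooperative locality* if any $D$ coordinates are determined by at most $M$ others [13]. Define helper sets by functional dependence on $\mathcal C$. The coordinates counted by a chain are determined, in order, by the uncounted ones. So a chain of gain $g$ gives $|\mathcal C|\le|\Sigma|^{K-g}$. Section VII only constructs chains, and hence the lower bounds in (1) and (2) also hold for the relative redundancy of every such code, linear or not. In particular, the graph codes of [13] have asymptotically optimal redundancy as $D$ and $M/D$ grow.

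## V. Achievability

We identify $\mathbb F^\beta$ with a field, and take $\beta$ so large that this field has more than $K2^{K+1}$ elements.

### A. Motivating Example: $K=8$, $D=3$, $M=2$

Arrange eight positions in blocks $B_1,B_2,B_3$ of sizes $3,3,2$. The server returns two MDS combinations of $B_1$, two of $B_2$, and the sum of $B_3$. One known file in a block reveals that block, so the user can decode any two blocks. The user spreads the wanted files over the blocks as follows, uniformly within each block.

| Probability | In $B_1$ | In $B_2$ | In $B_3$ |
|---|---|---|---|
| $7/16$ | 0 | 2 | 1 |
| $5/16$ | 2 | 0 | 1 |
| $4/16$ | 2 | 1 | 0 |

The expected numbers of wanted files in the blocks are $9/8$, $9/8$, and $6/8$. Each position is therefore wanted with probability $3/8$. The download is five files, whereas the scheme of [7] needs six and that of [9] does not apply.

### B. From Matrices to Schemes

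A *$(d,m)$-set* of a matrix $\mathsf G$ is a set $T$ of $d$ columns with the following property: for every vector $v$, the entries $v_T$ can be computed from $\mathsf Gv$ and a fixed set of at most $m$ entries outside $T$.

Suppose that $\mathsf G$ has $K$ columns and that $W'$ is a random $(D,M)$-set. We obtain a scheme by random relabeling, as in [12].

*1) Query generation.* The user draws $W'$ and extends its helper positions to an $M$-set $S'$ disjoint from $W'$. The query is a permutation $\pi$ of $[K]$, uniform subject to $\pi(W')=W$ and $\pi(S')=S$.

*2) Answer construction.* The server returns $\mathsf G(X_{\pi(1)},\dots,X_{\pi(K)})^{\mathsf T}$. The user can decode because $W'$ is a $(D,M)$-set.

*3) Download cost and leakage.* The cost is the number of rows of $\mathsf G$. Given $(W',S')$, each permutation has probability

$$\frac{D!\,M!\,(K-N)!}{K!}\cdot\frac1{D!\,M!\,(K-N)!}=\frac1{K!}.$$

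So $\pi$ is independent of $W'$. The server's posterior distribution of $W$ is therefore the distribution of $W'$, relabeled by $\pi$.

### C. Arbitrary Parameters

We need a matrix with a random $(D,M)$-set whose marginals are uniform. An *MDS block of type $(d,m)$* is a $d\times(d+m)$ Vandermonde matrix with distinct nodes. Any $d'\le d$ of its columns form a $(d',m)$-set. In a block-diagonal matrix, a $(d,m)$-set of one block and a $(d',m')$-set of another together form a $(d+d',m+m')$-set.

To make an induction possible, we balance two kinds of sets at once.

**Lemma 2.** Let $d_1,m_1,d_2,m_2$ be nonnegative integers with $d_1m_2\le d_2m_1$. Put $n_i=d_i+m_i$, suppose $1\le n\triangleq n_1+n_2\le K$, and let $x,y\ge0$. Then there is a $(d_1+d_2)\times n$ matrix with

- nonnegative weights of total $x$ on its $(d_1+d_2,\ m_1+m_2)$-sets, called *large*, and
- nonnegative weights of total $y$ on its $(d_1,m_1)$-sets, called *small*,

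such that all columns have the same *load*. The load of a column is the total weight of the large and small sets that contain it.

*Proof.* We use induction on $n$. For any such weights, the average load is

$$\lambda=\frac{x(d_1+d_2)+yd_1}{n}.$$

It therefore suffices to give load $\lambda$ to some columns and equal loads to all the others. The hypothesis is equivalent to $d_1n_2\le d_2n_1$, and it implies

$$\lambda n_1\ge xd_1,\qquad \lambda n_2\le(x+y)d_2.\tag{3}$$

*Case 1: $\lambda n_2\le xd_2$.* Let the first $d_1$ rows vanish on the last $n_2$ columns, and let the other entries be distinct indeterminates. Consider the maximal minors of the upper left $d_1\times n_1$ block, and the maximal minors of the whole matrix that use at most $d_2$ of the last $n_2$ columns. Each has a generalized diagonal of indeterminates, so it is a nonzero polynomial. Their product has degree at most $K2^{K+1}$. Hence some assignment of field elements makes all of them nonzero.

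Now any $d_1$ of the first $n_1$ columns form a small set, and we spread the weight $y$ uniformly over these sets. Any $d_1+d_2$ columns, at most $d_2$ of which are among the last $n_2$, form a large set.

If $x>0$, put $e=\lambda n_2/x$. Then

$$\max\{0,\ d_1+d_2-n_1\}\le\frac{(d_1+d_2)n_2}{n}\le e\le d_2 .$$

Let $E\in\{\lfloor e\rfloor,\lceil e\rceil\}$ be random with mean $e$. Choose uniformly $E$ of the last $n_2$ columns and $d_1+d_2-E$ of the first $n_1$. Give this distribution total weight $x$. Each of the last $n_2$ columns then has load $\lambda$. This is also true if $x=0$, since then $\lambda n_2=0$. The first $n_1$ columns have equal loads, as required.

In the remaining cases $\lambda n_2>xd_2$, and so $\lambda n_1<(x+y)d_1$. Together with (3), this gives $d_1,d_2\ge1$ and

$$z_i\triangleq\lambda n_i/d_i\in[x,\ x+y],\qquad i=1,2 .$$

The matrices below are block-diagonal. To *use* an MDS block of type $(d,m)$ means to choose $d$ of its columns uniformly. If a block of type $(d_i,m_i)$ is used with total weight $z_i$, its columns have load $\lambda$.

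*Case 2: $d_1\le d_2$ and $m_1\ge m_2$.* Take MDS blocks of types $(d_1,m_1)$ and $(d_2,m_2)$. The large sets use both. Small sets of total weight $z_1-x$ use the first block alone. The other small sets, of total weight $x+y-z_1$, consist of $d_1$ uniform columns of the second block. These need only $m_2\le m_1$ helpers. The first block has load $\lambda$ and the second has equal loads.

*Case 3: $d_1>d_2$.* The hypothesis gives $m_1\ge m_2$. Take an MDS block of type $(d_2,m_2)$. For the other $n_1$ columns, apply induction to the pairs $(d_1-d_2,\ m_1-m_2)$ and $(d_2,m_2)$, which satisfy the hypothesis, with weights

$$x'=2x+y-z_2,\qquad y'=z_2-x .$$

Call the resulting matrix $\mathsf G'$. Drawing its sets in proportion to their weights, we form:

- large sets of weight $x$, from the MDS block and a large set of $\mathsf G'$;
- small sets of weight $z_2-x$, from the MDS block and a small set of $\mathsf G'$;
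- small sets of weight $x+y-z_2$, from a large set of $\mathsf G'$ alone.

The MDS block is used with weight $z_2$. The sets of $\mathsf G'$ are used with weights $x'$ and $y'$, so its columns have equal loads.

*Case 4: $m_1<m_2$.* The hypothesis gives $d_2>d_1$. Take an MDS block of type $(d_1,m_1)$. For the other $n_2$ columns, obtain $\mathsf G'$ by induction from the pairs $(d_1,m_1)$ and $(d_2-d_1,\ m_2-m_1)$, which again satisfy the hypothesis, with weights

$$x'=x,\qquad y'=x+y-z_1 .$$

We form:

- large sets of weight $x$, from the MDS block and a large set of $\mathsf G'$;
- small sets of weight $z_1-x$, from the MDS block alone;
- small sets of weight $x+y-z_1$, from a small set of $\mathsf G'$ alone.

The MDS block is used with weight $z_1$, and the columns of $\mathsf G'$ have equal loads. ∎

The matrix in Case 1 combines local and global checks, as pyramid codes do [15]. Euclidean recursions have been used for a different purpose in index coding [16].

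*Achievability of Theorems 1 and 2.* Let $k$ be an integer with $N\le k\le K$, and put $r=\lceil Dk/N\rceil$. Then $D\le r\le k-M$. Apply Lemma 2 with

$$(d_1,m_1)=(D,M),\qquad(d_2,m_2)=(r-D,\ k-r-M),\qquad x=0,\quad y=1 .$$

Its hypothesis reduces to $Dk\le Nr$, which holds. We obtain an $r\times k$ matrix and a random $(D,M)$-set that contains each column with probability $D/k$. Append $K-k$ zero columns and apply Section V-B. Given the query, $J$ is uniform on $k$ indices. Thus, for both metrics, we achieve

$$\Delta=\lceil Dk/N\rceil,\qquad \rho=\log(K/k).\tag{4}$$

The choice $k=K$ gives the scheme for Theorem 1.

For Theorem 2, let $D\le r\le R$ and take $k=\lceil k_r\rceil$ in (4). The leakage is at most $\varrho_r$. The cost is at most $r+1$, and it equals $r$ if $k_r$ is an integer. All $k_r$ are integers when $D$ divides $M$. Finally, the user may select one of two schemes by an independent coin and include the coin in the query. This averages $\Delta$, $\rho^{(\mathsf{MI})}$, and $2^{\rho^{(\mathsf{MaxL})}}$, and so gives the interpolation. ∎

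### D. Joint Privacy

By Section V-B, it suffices that *every* set of $D$ columns be a $(D,M)$-set, since $W'$ can then be uniform. The upper bounds are trivial for $s=1$, so let $s\ge2$.

There is a finite $s$-regular graph of girth greater than $D$ [17]. Following [13], place the files on the edges of disjoint copies of this graph, and return the sum at each vertex. Send the $O(1)$ leftover files uncoded. The cost is $2K/s+O(1)$. The wanted edges form a forest and can be solved leaf by leaf. Each step needs at most $s-1$ helpers, and $D(s-1)\le M$.

For $D=2$, use blocks of $2s$ files instead. For each block, return the sum of each half and one combination with $2s$ distinct coefficients. Two wanted files in the same half are recovered from the other $2s-2\le M$ files of their block. Otherwise, each is recovered from the other $s-1$ files of its half. The cost is $3K/(2s)+O(1)$. This proves the upper bounds of Theorem 3. ∎

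## VI. Converse of Theorems 1 and 2

The proof has two parts. The first bounds the uncertainty that a query of given distortion can leave. The second averages this bound over the queries, as in the rate-distortion problem of [4].

*Part 1.* We sample a chain from the server's posterior distribution. The computation resembles the random-order proof of the Caro–Wei bound [18], which was applied to codes with locality in [19].

**Lemma 3.** Every query of every scheme satisfies $H(J\mid Q=q)\le\log k_{g(q)}$.

*Proof.* Put

$$p_j=\Pr[J=j\mid Q=q],\qquad u_j=\Pr[j\in W\cup S\mid Q=q].$$

Then $\Pr[j\in W\mid Q=q]=Dp_j\le u_j$ and $\sum_ju_j=N$.

Draw independent copies of $(W,S)$ given $Q=q$ until every index with $u_j>0$ has appeared. Almost surely, this produces a finite chain. An index $j$ adds one to the gain exactly when the first pair containing it has it in the demand. This has probability $Dp_j/u_j$. The largest gain is at least the expected gain, so the Cauchy–Schwarz inequality gives

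$$g(q)\ge D\sum_{j:\,u_j>0}\frac{p_j}{u_j}\ge\frac DN\Bigl(\sum_j\sqrt{p_j}\Bigr)^2 .$$

By concavity of the logarithm,

$$H(J\mid Q=q)=2\sum_{j:\,p_j>0}p_j\log p_j^{-1/2}\le2\log\sum_j\sqrt{p_j}\le\log\frac{Ng(q)}D .$$

The entropy is also at most $\log K$. ∎

*Part 2.* Under individual privacy, $H(J\mid Q=q)=\log K$ for every query. Lemma 3 gives $g(q)\ge DK/N$. Since $g(q)$ is an integer, Lemma 1 gives $L(q)\ge R$, even though $L(q)$ need not be an integer. This proves Theorem 1.

For Theorem 2, note that $J$ is uniform on $[K]$ and that $\max_jp_j\ge2^{-H(J|Q=q)}$. Lemma 3 therefore yields

$$\rho^{(\mathsf{MI})}\ge\mathbb E\Bigl[\log\frac K{k_{g(Q)}}\Bigr],\qquad 2^{\rho^{(\mathsf{MaxL})}}=K\,\mathbb E\Bigl[\max_jP_{J|Q}(j|Q)\Bigr]\ge\mathbb E\Bigl[\frac K{k_{g(Q)}}\Bigr].$$

Both $K/k_r=\max\{1,\ DK/(Nr)\}$ and its logarithm are convex and nonincreasing in $r$. Let $f$ be the piecewise linear interpolation of either one through the integers $r\ge D$. Jensen's inequality and Lemma 1 give

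$$\mathbb E[f(g(Q))]\ge f(\mathbb E[g(Q)])\ge f(\Delta).$$

The function $f$ is strictly decreasing on $[D,R]$, and $\Delta\ge D$. Inverting $f$ shows that leakage at most $\varrho$ forces $\Delta\ge\Lambda^{(\cdot)}(\varrho)$. ∎

## VII. Converse of Theorem 3

Fix a query $q$ of a jointly private scheme. Every $D$-set has positive posterior probability, so it has a helper set of size at most $M$.

The proof again has two parts. The first shows that, after few files are set aside, smaller demands need proportionally fewer helpers. The second builds a chain from single files and then replaces some of its steps by steps of larger gain.

*Part 1.* We use a sunflower-type argument, based on the standard enumeration of small hitting sets.

**Lemma 4.** Fix $a\in[D]$, $\gamma\ge1$, and $0<\varepsilon<1$, and let $K$ be sufficiently large in terms of $D,M,\gamma,\varepsilon$. Let $\mathcal T$ be a family of at most $\gamma K$ nonempty subsets of $[K]$, each of size at most $D/a$. Then there is a set $Z$ with $|Z|\le\varepsilon K$ such that every $T\in\mathcal T$ disjoint from $Z$ has a helper set with at most $M/a$ elements outside $Z$.

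*Proof.* The case $M=0$ is trivial. Otherwise, put $\eta=\varepsilon/3$ and choose a positive integer $\tau$ with $\gamma D(1-\eta^M)^\tau\le\eta$.

For $T\in\mathcal T$, let $\mathcal H_T$ be the nonempty family of its helper sets of size at most $M$. A *blocker* is a set that meets every member of $\mathcal H_T$. Let $B_T$ be the union of the inclusion-minimal blockers of size at most $\tau M$.

Fix an order on $\mathcal H_T$. Every minimal blocker can be built by repeatedly adding an element of the first member not yet met. Each step has at most $M$ choices. Hence $|B_T|\le h\triangleq\tau M\cdot M^{\tau M}$.

Call an index *popular* if it lies in $B_T$ for more than $\sqrt K$ sets $T$. There are at most $\gamma h\sqrt K$ popular indices. Call $T$ *good* if some $S\in\mathcal H_T$ has at most $M/a$ unpopular indices in $S\cap B_T$, and *bad* otherwise.

There are fewer than $a(h\sqrt K+1)$ bad sets. Otherwise, we could greedily choose $a$ bad sets such that no two of their sets $B_T$ share an unpopular index. The union of these $a$ bad sets lies in a $D$-set. That $D$-set has a helper set $S$ of size at most $M$, which belongs to all $a$ families $\mathcal H_T$. Badness would then give $|S|>a\cdot M/a=M$, a contradiction.

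For each good $T$, fix a set $S$ that witnesses goodness, and put $C_T=S\cap B_T$. A set of size at most $\tau M$ that avoids $C_T$ is not a blocker. Indeed, it would contain a minimal blocker, which lies in $B_T$ and meets $S$. We can therefore choose $S_1,\dots,S_\tau\in\mathcal H_T$ successively so that the sets $S_u\setminus C_T$ are pairwise disjoint.

Let $Z_0$ contain each index independently with probability $\eta$. Say that a good $T$ *fails* if none of its sets $S_u\setminus C_T$ lies in $Z_0$. This has probability at most $(1-\eta^M)^\tau$. Let $Z$ be the union of $Z_0$, the popular indices, the bad sets, and the failing sets. Then

$$\mathbb E|Z|\le2\eta K+O(\sqrt K)\le\varepsilon K .$$

Fix an outcome with $|Z|\le\varepsilon K$. A set $T$ disjoint from $Z$ is good and does not fail. So some $S_u\setminus Z$ contains only unpopular indices of $C_T$, and there are at most $M/a$ of those. ∎

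*Part 2.* Apply Lemma 4 to the singletons with $a=D$, and call the resulting set $Z_1$. Every $j\notin Z_1$ has a helper set $S_j$ with $|S_j\setminus Z_1|\le s-1$.

While some index $j\notin Z_1$ is uncovered, append $(\{j\},S_j)$ to a chain and cover the set $\{j\}\cup(S_j\setminus Z_1)$. This gives sets $U_1,\dots,U_\ell$ of size at most $s$ whose union is $[K]\setminus Z_1$. Each step has gain one, and

$$\ell s\ge(1-\varepsilon)K.\tag{5}$$

Let $P_i$ consist of the indices of $U_i$ that lie in no other $U_{i'}$. We count such indices as Prakash *et al.* do for linear codes [20]. Every other index outside $Z_1$ is covered at least twice, so

$$\sum_i|P_i|\ge2(1-\varepsilon)K-\ell s.\tag{6}$$

Now fix any $a\in[D]$ and put $c=\lfloor D/a\rfloor$. Apply Lemma 4 to the $c$-subsets of the sets $P_i$, of which there are at most $2^sK$. Call the resulting set $Z_2$.

Mark the indices of $Z_2$. While some $P_i$ contains a set $T$ of $c$ unmarked indices, take a helper set $S$ for $T$ with $|S\setminus Z_2|\le M/a$, record $(T,S)$, and mark $T\cup S$. Each step marks at most $c+M/a\le N/a$ new indices. If the process stops after $b$ steps, then

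$$\sum_i|P_i|\le\varepsilon K+bN/a+\ell(c-1).$$

With (6), this gives

$$\ell(s+c-1)+bN/a\ge(2-3\varepsilon)K.\tag{7}$$

Delete step $i$ of the first chain whenever $P_i$ contains a recorded set $T$. At most $b$ steps are deleted, and each remaining step still has gain one. Then append the $b$ recorded pairs in order.

A recorded set $T\subseteq P_i$ avoids $Z_1$ and every $U_{i'}$ with $i'\ne i$. It therefore avoids all remaining steps of the first chain. It also avoids the earlier recorded pairs, because it was unmarked. Each recorded pair thus has gain $c$, and

$$g(q)\ge\ell+(c-1)b.\tag{8}$$

It remains to choose $a$. The thresholds on $K$ in Lemma 4 do not depend on the scheme or the query. We may therefore let $\varepsilon\to0$ slowly as $K\to\infty$.

*Proof of (2).* Take $a=1$, so that $c=D$, and put $\theta=1-(D-1)(s+D-1)/N$. Since $N\ge sD$ and $s\ge(D-1)^2$, we have $\theta\ge0$. Add $(D-1)/N$ times (7) to $\theta/s$ times (5). By (8),

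$$\frac{g(q)}K\ge\frac{2(D-1)}N+\frac\theta s-o(1)=\frac{D-1}N+\frac1s-\frac{(D-1)^2}{Ns}-o(1).$$

Now use $1/s\ge D/N$ and Lemma 1.

*Proof of the lower bound in (1).* Take $a=\lceil D/\sqrt s\rceil$, and put

$$\kappa=\frac DN\left(1-\frac2D-\frac2{\sqrt s}\right).$$

We may assume $\kappa>0$. Since $c\le\sqrt s$ and $D/N\le1/s$,

$$\kappa(s+c-1)\le(1-2/\sqrt s)(1+1/\sqrt s)\le1 .$$

Moreover, $(c-1)a\ge D-2a\ge D-2-2D/\sqrt s=\kappa N$. Multiplying (7) by $\kappa$ and using (8) gives $g(q)/K\ge2\kappa-o(1)$. Lemma 1 completes the proof. ∎

## VIII. Conclusion

We showed that the capacity of single-server retrieval with side information and individual privacy is $D/\lceil DK/(D+M)\rceil$ for all parameters. Linear schemes attain it. The converse is the zero-leakage end of a rate-distortion bound, which also gives the whole download-leakage tradeoff when $D$ divides $M$. For large databases, joint privacy asymptotically doubles the download as $D$ and $M/D$ grow.

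Two questions remain. When $D$ does not divide $M$, Theorem 2 leaves a gap of at most one file at positive leakage. Under joint privacy our results are only asymptotic, and for fixed $D\ge3$ and large $M$ they place the coefficient of $K/M$ between $2D-1$ and $2D$ without determining it.
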